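\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Coro}[Theo]{Corollary}
\newtheorem{Lemm}[Theo]{Lemma}
\theoremstyle{definition}
\newtheorem{Exam}[Theo]{Example}

\def\T{\mathbb{T}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}

\begin{document}
\title{A short proof of a multiplier theorem\\ of Kislyakov type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short elementary proof of the multiplier theorem of Defant,
Masty{\l}o and P\'erez Hern\'andez for compact abelian groups, and lower
its constant from $e^2$ to $e$. The proof applies the definition of
cotype~$2$ to random translates of a single polynomial. It uses neither
summing operators nor Pietsch's domination theorem nor Khinchine's
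inequality. The original proof tacitly assumes translation invariance of
the target norm. We show that the theorem fails without this assumption,
and our argument gives an averaged form which holds for every norm.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\T^\infty$ be the countable product of unit circles, and let
$C^A(\T^\infty)$ be the space of continuous functions on it whose spectrum
lies in $\N_0^{(\N)}$, the set of finitely supported sequences of
nonnegative integers. A family $\xi=(\xi_\alpha)$ of scalars is a bounded
$\ell_1$-multiplier of this space if
$\sum_\alpha|\xi_\alpha\widehat f(\alpha)|\le C\|f\|_\infty$ for some $C$
and all $f\in C^A(\T^\infty)$. Kislyakov \cite[Theorem~6]{Kisl} found the
following restriction on the size of such a family.

\begin{Theo}\label{kis}
Every bounded $\ell_1$-multiplier $\xi$ of $C^A(\T^\infty)$ satisfies
\[
\sup_{n,d\in\N}\ \frac{1}{n\log(1+dn)}
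\sum_{\alpha\in\{0,\dots,d\}^n}|\xi_\alpha|^2<\infty\,.
\]
\end{Theo}

Defant, Masty{\l}o and P\'erez Hern\'andez \cite{DMP} carried this result
over to an arbitrary compact abelian group $G$. Let $\Gamma$ be a finite set
of characters whose span $C_\Gamma\subset C(G)$ admits a $\lambda$-embedding
into $\ell_\infty^N$. Let $F=(\mathbb{C}^\Gamma,\|\cdot\|_F)$ be a Banach
space, $C_2(F)$ its cotype~$2$ constant, and put
$M_\xi f=(\xi_\gamma\widehat f(\gamma))_{\gamma\in\Gamma}$ for
$\xi\in\mathbb{C}^\Gamma$. Their main theorem \cite[Theorem~4.4]{DMP} is the
estimate
\begin{equation}\label{goal}
\sup_{\|\mu\|_{\ell_2(\Gamma)}\le1}\|(\mu_\gamma\xi_\gamma)\|_F
\le e^2\lambda\,C_2(F)\sqrt{1+\log N}\;\|M_\xi\colon C_\Gamma\to F\|\,.
\end{equation}
They apply it to Sidon constants, Bohr radii, sets of monomial convergence
and Dirichlet series. (All our references to \cite{DMP}, including the
comment that follows, concern the arXiv version.)

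The statement needs one correction. It is printed for every norm on
$\mathbb{C}^\Gamma$, and in this generality it is false, even for Hilbert
norms (Example~\ref{counter}). Its proof applies \cite[Lemma~2.1]{DMP} to
$M_\xi$, and that lemma requires
\begin{equation}\label{inv}
\|M_\xi f_h\|_F=\|M_\xi f\|_F\,,\quad f\in C_\Gamma,\ h\in G\,,
\end{equation}
where $f_h$ is the translate of $f$ by $h$. This condition holds for every
lattice norm, and in particular for the spaces $\ell_p(\Gamma)$ which occur
in the applications. In Theorem~\ref{main} we prove an inequality for all
norms which, under exactly the condition \eqref{inv}, gives \eqref{goal}
with $e$ in place of $e^2$.

The proof in \cite{DMP}, which follows Kislyakov's ideas, is the only
earlier one that we know. It has three steps. The $p$-summing norm of the
identity of $\ell_\infty^N$ is estimated for $p$ close to $\log N$. Then
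Maurey's inequality $\pi_2\le\sqrt p\,C_2(F)\,\pi_p$ (see
\cite[Theorem~5.15]{PisierBook}), which rests on Khinchine's inequality,
gives a bound for $\pi_2(M_\xi)$. Finally, Pietsch's theorem provides a
dominating measure on $G$, and Pe{\l}czy\'nski's averaging argument replaces
it by the Haar measure. The first two steps can be traded for the abstract
Kahane--Salem--Zygmund inequality of Defant and Masty{\l}o
\cite[Theorem~3.1]{DM}, but the third step then remains.

Our observation is that no dominating measure has to be found. We apply the
cotype inequality to the single random polynomial
\[
S=\frac1{\sqrt n}\sum_{k=1}^n\varepsilon_kf_{h_k}\,,
\]
with random signs $\varepsilon_k$ and Haar distributed points $h_k$. Cotype
bounds $S$ from below in terms of $M_\xi f$. Since the summands are
independent and identically distributed, Parseval's identity and a Taylor
expansion bound $S$ from above in terms of $\|f\|_2$. The only other tool is
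Jensen's inequality.

The ingredients are classical, and only their use as a direct route to
\eqref{goal} is claimed here. Inserting normalized sums of independent
copies into a type or cotype inequality goes back to Kwapie\'n \cite{Kw} and
to Hoffmann-J{\o}rgensen and Pisier \cite{HP}; see also
\cite[Chapters~9 and~10]{LT}. Estimating a maximum through exponential
moments is the method of Salem, Zygmund and Kahane (see \cite{Kahane}), and
its form based on Jensen's inequality is usually attributed to Pisier.
Cotype~$2$ was combined with translation invariance in the work on Sidon sets
of Pisier \cite{PisierSidon} and of Kwapie\'n and Pe{\l}czy\'nski \cite{KP}.

The whole proof is in Section~\ref{sec:proof}. In Section~\ref{sec:variants}
we examine the roles of \eqref{inv} and of the cotype constant, and in
Section~\ref{sec:appl} we return to tori and Boolean cubes.

\section{Preliminaries}

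\noindent{\bf Banach spaces.}
Spaces are complex, and the letter $\varepsilon$ with subscripts denotes
independent signs, uniformly distributed on $\{-1,1\}$. The constant
$C_2(F)$ is the smallest $C$ for which all finite families $(x_k)$ in $F$
satisfy
\[
\sum_k\|x_k\|_F^2\le C^2\,\E\Big\|\sum_k\varepsilon_kx_k\Big\|_F^2\,.
\]
A $\lambda$-embedding $I\colon X\to\ell_\infty^N$ is an injective linear map
with $\|I\|\,\|I^{-1}\|\le\lambda$, the inverse being defined on $I(X)$. We
always rescale so that $\|I\|=1$; then the $N$ coordinates of $I$ are
functionals of norm at most one. We list their real and imaginary parts as
$u_1,\dots,u_{2N}$. These maps are real-linear, and
\begin{equation}\label{emb}
\max_j u_j(x)^2\le\|x\|^2\le2\lambda^2\max_j u_j(x)^2\,,\quad x\in X\,.
\end{equation}

\medskip

\noindent{\bf Compact abelian groups.}
Let $\nu$ be the Haar probability measure of a compact abelian group $G$,
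and $\|\cdot\|_2$ the norm of $L_2(\nu)$. For a nonempty finite set
$\Gamma\subset\widehat G$, the space $C_\Gamma$ consists of the polynomials
$f=\sum_{\gamma\in\Gamma}\widehat f(\gamma)\gamma$ and carries the sup norm.
The translates $f_h(g)=f(gh)$ of such a polynomial are
\[
f_h=\sum_{\gamma\in\Gamma}\widehat f(\gamma)\gamma(h)\,\gamma\,,
\quad h\in G\,.
\]
They lie in $C_\Gamma$ and depend continuously on $h$. We abbreviate
$\|M_\xi\colon C_\Gamma\to F\|$ to $\|M_\xi\|$.

\section{A proof by random translates}\label{sec:proof}

We begin by recording Jensen's inequality in the form that we need.

\begin{Lemm}\label{jensen}
Let $(Z_j)$ be a finite family of bounded real random variables, and let
$a\ge0$ satisfy $a^2\le\E\max_jZ_j^2$. Then
\[
e^{a^2}\le2\sum_j\E\cosh(aZ_j)\,.
\]
\end{Lemm}

\begin{proof}
The function $\Phi(s)=\cosh(a\sqrt s)$ is a power series in $s$ with
nonnegative coefficients, so it is nondecreasing and convex on $[0,\infty)$.
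Hence
\[
\tfrac12e^{a^2}\le\Phi(a^2)\le\E\,\Phi\big(\max_jZ_j^2\big)
\le\sum_j\E\cosh(aZ_j)\,.\qedhere
\]
\end{proof}

We can now state and prove the main result.

\begin{Theo}\label{main}
Let $\Gamma$ be a finite set of characters of a compact abelian group $G$
such that $C_\Gamma$ admits a $\lambda$-embedding into $\ell_\infty^N$. Let
$F=(\mathbb{C}^\Gamma,\|\cdot\|_F)$ be any Banach space and
$\xi\in\mathbb{C}^\Gamma$. Then, for every $f\in C_\Gamma$,
\begin{equation}\label{avg}
\Big(\int_G\|M_\xi f_h\|_F^2\,d\nu(h)\Big)^{1/2}
\le2\lambda\,C_2(F)\sqrt{\log(4N)}\;\|M_\xi\|\,\|f\|_2\,.
\end{equation}
In particular, if \eqref{inv} holds, then
\begin{equation}\label{final}
\sup_{\|\mu\|_{\ell_2(\Gamma)}\le1}\|(\mu_\gamma\xi_\gamma)\|_F
\le e\,\lambda\,C_2(F)\sqrt{1+\log N}\;\|M_\xi\|\,.
\end{equation}
\end{Theo}

\begin{proof}
By homogeneity we may assume that $\|M_\xi\|=\|f\|_2=1$. Define $a\ge0$ by
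\[
\int_G\|M_\xi f_h\|_F^2\,d\nu(h)=2\lambda^2C_2(F)^2a^2\,,
\]
so that \eqref{avg} says $a^2\le2\log(4N)$. Take points $h_1,\dots,h_n$ with
distribution $\nu$, independent of each other and of the signs, and put
$S=n^{-1/2}\sum_{k=1}^n\varepsilon_kf_{h_k}$.

For fixed $h_1,\dots,h_n$, the definition of $C_2(F)$ and \eqref{emb} give
\[
\frac1n\sum_{k=1}^n\|M_\xi f_{h_k}\|_F^2
\le C_2(F)^2\,\E_\varepsilon\|M_\xi S\|_F^2
\le2\lambda^2C_2(F)^2\,\E_\varepsilon\max_ju_j(S)^2\,.
\]
Integrating over the points, we obtain $a^2\le\E\max_ju_j(S)^2$.

Each $u_j$ is the real or imaginary part of a functional $\varphi$ of norm
at most one, and
$\varphi(f_h)=\sum_\gamma\widehat f(\gamma)\varphi(\gamma)\gamma(h)$. By
Parseval's identity,
\[
\int_Gu_j(f_h)^2\,d\nu(h)
\le\sum_{\gamma\in\Gamma}|\widehat f(\gamma)|^2|\varphi(\gamma)|^2\le1\,.
\]
Now we use the symmetry of $S$, the independence of its summands, and the
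expansion $\cosh x=1+x^2/2+O(x^4)$ at zero:
\begin{align*}
\E\cosh\big(au_j(S)\big)=\E\,e^{au_j(S)}
&=\Big(\int_G\cosh\frac{a\,u_j(f_h)}{\sqrt n}\,d\nu(h)\Big)^n\\
&\le\Big(1+\frac{a^2}{2n}+O(n^{-2})\Big)^n.
\end{align*}
The error term is uniform in $h$ and $j$ because
$|u_j(f_h)|\le\|f\|_\infty$. We apply Lemma~\ref{jensen} to the $2N$
variables $u_j(S)$ and let $n\to\infty$, with $f$ and $a$ fixed. The result
is
\[
e^{a^2}\le4Ne^{a^2/2}\,,
\]
which proves \eqref{avg}.

For \eqref{final}, take $f=\sum_\gamma\mu_\gamma\gamma$. Then
$\|f\|_2\le1$, and by \eqref{inv} the left side of \eqref{avg} equals
$\|(\mu_\gamma\xi_\gamma)\|_F$. Finally, $4\log(4N)\le e^2(1+\log N)$.
\end{proof}

\section{Variants and examples}\label{sec:variants}

\subsection{Arbitrary norms}

For a norm on $\mathbb{C}^\Gamma$, let $\kappa(F)$ be the smallest $\kappa$
such that $\|c\|_F\le\kappa\,\|(\gamma(h)c_\gamma)\|_F$ for all
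$c\in\mathbb{C}^\Gamma$ and $h\in G$. This number is always finite, and it
equals one for translation invariant norms. The left side of \eqref{avg} is
at least $\|M_\xi f\|_F/\kappa(F)$, which gives the following.

\begin{Coro}\label{kappa}
In the setting of Theorem~\ref{main}, and without assuming \eqref{inv},
\[
\sup_{\|\mu\|_{\ell_2(\Gamma)}\le1}\|(\mu_\gamma\xi_\gamma)\|_F
\le e\,\kappa(F)\,\lambda\,C_2(F)\sqrt{1+\log N}\;\|M_\xi\|\,.
\]
\end{Coro}

The next example shows that $\kappa(F)$ cannot be replaced by an absolute
constant.

\begin{Exam}\label{counter}
Let $G$ be cyclic of order $N$, let $\Gamma=\widehat G$, and let
$\xi=(1,\dots,1)$. Then $C_\Gamma=\ell_\infty^N$ isometrically, so we may
take $\lambda=1$. The formula
\[
\|c\|_F^2=\Big|\sum_\gamma c_\gamma\Big|^2+\sum_\gamma|c_\gamma|^2
\]
defines a Hilbert norm, whence $C_2(F)=1$. Since
$\|M_\xi f\|_F^2=|f(1_G)|^2+\|f\|_2^2$, we have $\|M_\xi\|\le\sqrt2$. But the
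constant vector $\mu_\gamma=N^{-1/2}$ has $\|\mu\|_F^2=N+1$. Thus
\eqref{goal} would imply $N+1\le2e^4(1+\log N)$, which is false for
$N\ge1000$.
\end{Exam}

\subsection{Lattice norms}

For lattice norms the cotype constant can be omitted, on every group. Here
it is enough to randomize the coefficients instead of the translates. This
is the Kahane--Salem--Zygmund argument used for tori in
\cite[Theorem~3.2]{DMP}, and up to the constant the result also follows from
\cite[Theorem~3.1]{DM}.

\begin{Prop}\label{lattice}
In the setting of Theorem~\ref{main}, suppose that changing the signs of
coordinates preserves the norm of $F$. Then
\[
\sup_{\|\mu\|_{\ell_2(\Gamma)}\le1}\|(\mu_\gamma\xi_\gamma)\|_F
\le2\lambda\sqrt{\log(4N)}\;\|M_\xi\|\,.
\]
\end{Prop}

\begin{proof}
Assume that $\|M_\xi\|=1$ and $\|\mu\|_{\ell_2(\Gamma)}\le1$. Put
$S=\sum_\gamma\varepsilon_\gamma\mu_\gamma\gamma$ and
$a=\|(\mu_\gamma\xi_\gamma)\|_F/(\sqrt2\lambda)$. For every choice of signs
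$\|M_\xi S\|_F=\sqrt2\lambda a$, so $a^2\le\max_ju_j(S)^2$ by \eqref{emb}.
Moreover, $\cosh x\le e^{x^2/2}$ and $|u_j(\mu_\gamma\gamma)|\le|\mu_\gamma|$
give
\[
\E\cosh\big(au_j(S)\big)
=\prod_\gamma\cosh\big(au_j(\mu_\gamma\gamma)\big)\le e^{a^2/2}\,.
\]
By Lemma~\ref{jensen}, $a^2\le2\log(4N)$.
\end{proof}

Under \eqref{inv} alone, however, the full product $C_2(F)\sqrt{\log(4N)}$
is needed.

\begin{Exam}
Let $H$ be cyclic of order $m\le2^n$ and $G=H\times\{-1,1\}^n$. Let $\Gamma$
consist of the characters $(x,y)\mapsto\chi(x)y_k$ with $\chi\in\widehat H$
and $1\le k\le n$. Evaluation at all points of $G$ is an embedding with
$\lambda=1$ and $N=m2^n$, so $\log(4N)\le3n$. Take $\xi=(1,\dots,1)$ and
\[
\|c\|_F=\max_{x\in H}\sum_{k=1}^n\Big|\sum_{\chi}c_{\chi,k}\,\chi(x)\Big|\,.
\]
Then \eqref{inv} holds, and $\|M_\xi\|\le2$ because
$\sum_k|z_k|\le2\max_y|\sum_ky_kz_k|$ for complex numbers $z_k$. The space
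$F$ is isometric to $\ell_\infty^m(\ell_1^n)$. Comparing it with
$\ell_2^m(\ell_1^n)$ and using the standard bound $C_2(\ell_1)\le\sqrt2$, we
get $C_2(F)\le\sqrt{2m}$. If all coefficients of $f$ equal $(mn)^{-1/2}$,
then the left side of \eqref{avg} is $\sqrt{mn}$, and the right side is less
than $10\sqrt{mn}$.
\end{Exam}

\section{Applications}\label{sec:appl}

Let $1\le p\le2$ and $\frac1r=\frac1p-\frac12$. For $F=\ell_p(\Gamma)$, the
supremum in Proposition~\ref{lattice} equals $\|\xi\|_{\ell_r(\Gamma)}$ by
H\"older's inequality. It remains to choose an embedding.

On the Boolean cube $\{-1,1\}^n$ we evaluate at all $2^n$ points. On the
torus we use the following consequence of Bernstein's inequality
\cite[Corollary~5.2.3]{QQ}. Let $T(m,n)$ be the set of $\alpha\in\Z^n$ with
$\sum_k|\alpha_k|\le m$. There is a set $A\subset\T^n$ of at most
$(1+20m)^n$ points such that $\|f\|_\infty\le2\max_A|f|$ for every $f$ with
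spectrum in $T(m,n)$. Since $4(1+20m)^n\le(1+m)^{7n}$ and $4\sqrt7<11$, we
arrive at the following estimates; compare
\cite[Corollary~4.5 and Theorem~6.5]{DMP}.

\begin{Coro}\label{concrete}
Let $m,n\in\N$, and let $p$ and $r$ be as above.
\begin{itemize}
\item[{\rm(i)}] For every $\Gamma\subset T(m,n)$ and
$\xi\in\mathbb{C}^\Gamma$,
\[
\|\xi\|_{\ell_r(\Gamma)}\le11\sqrt{n\log(1+m)}\;
\|M_\xi\colon C_\Gamma\to\ell_p(\Gamma)\|\,.
\]
\item[{\rm(ii)}] For every set $\Gamma$ of characters of $\{-1,1\}^n$ and
$\xi\in\mathbb{C}^\Gamma$,
\[
\|\xi\|_{\ell_r(\Gamma)}\le2\sqrt{(n+2)\log2}\;
\|M_\xi\colon C_\Gamma\to\ell_p(\Gamma)\|\,.
\]
\end{itemize}
\end{Coro}

In (ii) the norm of $M_\xi$ may be computed on real-valued functions only.
Indeed, the supremum over $\mu$ is attained at a nonnegative vector, and then
the polynomial $S$ in the proof of Proposition~\ref{lattice} is real-valued.

\begin{proof}[Proof of Theorem~\ref{kis}]
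Apply Corollary~\ref{concrete}(i) with $p=1$, $m=dn$ and
$\Gamma=\{0,\dots,d\}^n$. The space $C_\Gamma$ is isometrically contained in
$C^A(\T^\infty)$, so the norms $\|M_\xi\colon C_\Gamma\to\ell_1(\Gamma)\|$
are bounded independently of $n$ and $d$.
\end{proof}

\end{document}
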